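\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cnt}{cent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof that limits of sceneries are fractal distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman proved that at almost every point of a Radon measure on $\R^d$, all accumulation points of the scenery distributions are fractal distributions. We give a direct proof, based on a tightness estimate and a second moment estimate, which uses no CP-processes, martingales or natural extensions. The argument also represents every fractal distribution as the centering of an explicit CP-distribution, the same one in all bases.
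\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the statistics of the views of a measure under magnification at a typical point. M\"orters and Preiss \cite{MP} showed that when the views are normalized by a power of the scale, their limiting distributions are scale-invariant Palm distributions of the kind studied by Z\"ahle \cite{Z}. Hochman \cite{H} found the corresponding theorem for normalization by mass, which is meaningful for every Radon measure: the limiting distributions are \emph{fractal distributions}. His theorem underlies the applications of the scenery flow to general measures, see e.g.\ \cite{KSS1,KSS2,K}.

The only proof we know of is the original one, which passes through Furstenberg's CP-processes \cite{F}. Our purpose is to give a shorter one. The definitions and statements are collected in this introduction. The main theorem is proved in Sections \ref{sec:prelim} and \ref{sec:main}, and the connection with CP-distributions is deduced from the same argument in Section \ref{sec:equiv}. We use the definitions of \cite{H}, but none of its results.

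\subsection{Standing notation}

We use the sup norm on $\R^d$. Closed balls are written $B_r(x)$, with $B_r=B_r(0)$, and $\lambda$ is Lebesgue measure. The space $\M$ of Radon measures on $\R^d$ carries the weak topology defined by the compactly supported continuous functions. Probability measures on spaces of measures are called \emph{distributions}.

The maps $T_x(y)=y-x$ and $S_t(y)=e^ty$ act on measures by push-forward. If $\mu(B_1)>0$, put
\[
\mu^*=\frac{1}{\mu(B_1)}\,\mu,\qquad \mu^\square=\mu^*|_{B_1}.
\]
The ranges of these operations are $\M^*$ and $\M^\square$. The latter is the compact space of probability measures on $B_1$. A superscript on a map means that the normalization is applied afterwards, as in $S_t^*\mu=(S_t\mu)^*$. On a distribution it denotes the push-forward by the normalization. The maps $S^*=(S_t^*)_{t\in\R}$ form a flow on the Borel set
\[
\X=\{\nu\in\M^*\,:\,0\in\supp\nu\}.
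\]

\subsection{Fractal distributions and sceneries}

\begin{defn}
A distribution $P$ on $\X$ is \emph{quasi-Palm} if, for each bounded open neighborhood $U$ of $0$, it has the same null sets as
\[
P_U=\int\!\!\int_U\delta_{T_y^*\nu}\,d\nu(y)\,dP(\nu).
\]
If it is also $S^*$-invariant, $P$ is a \emph{fractal distribution} (FD), and $P^\square$ is a \emph{restricted FD}.
\end{defn}

For $\mu\in\M$ write $\mu_{x,t}=S_tT_x\mu$. The \emph{scenery distributions} at $x\in\supp\mu$ are
\[
\langle\mu\rangle^*_{x,T}=\frac1T\int_0^T\delta_{\mu^*_{x,t}}\,dt,
\qquad
\langle\mu\rangle^\square_{x,T}=\frac1T\int_0^T\delta_{\mu^\square_{x,t}}\,dt .
\]
A non-zero $\mu$ \emph{generates} a distribution if $\langle\mu\rangle^\square_{x,T}$ converges weakly to it as $T\to\infty$, for $\mu$-a.e.\ $x$. The main theorem is the following.

\begin{thm}[{Hochman \cite[Theorem 1.7]{H}}]\label{thm:main}
Let $\mu\in\M$. At $\mu$-a.e.\ $x$, all weak accumulation points of $\langle\mu\rangle^\square_{x,T}$ as $T\to\infty$ are restricted FDs. In particular, a distribution generated by $\mu$ is a restricted FD.
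\end{thm}

See Section \ref{sec:main}. The difficulty is that a statement about null sets does not pass to weak limits. We replace it by an identity which does.

\begin{defn}
A distribution on pairs $(\theta,u)\in\M^*\times B_1$ is \emph{adapted} if the conditional law of $u$ given $\theta$ is $\theta^\square$. The \emph{random shift} $\wh P$ of a distribution $P$ on $\X$ is the law of
\[
(T_{-u}^*\nu,\,u),\qquad\text{where }(\nu,u)\sim P\times\lambda^\square .
\]
\end{defn}

Thus we translate $\nu$ so that its origin lands at an independent uniform point of $B_1$, and we mark that point. The normalization is defined whenever $u$ is interior to $B_1$, since $0\in\supp\nu$. We will show that the limits $P$ of sceneries have adapted random shifts, and that this implies the quasi-Palm property.

\subsection{CP-distributions}\label{sub:CP}

This subsection is not needed for Theorem \ref{thm:main}. For an integer $b\ge2$, divide $[-1,1]$ into $b$ equal intervals, all but the last open on the right. Their products partition $B_1$, and $\D_b(u)$ denotes the cell containing $u$. For a cell $D$, let $T_D$ be the homothety with positive ratio taking $\overline D$ onto $B_1$. Put
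\[
M_b^*(\theta,u)=(T_D^*\theta,T_Du),\qquad M_b^\square(\theta,u)=(T_D^\square\theta,T_Du),\qquad D=\D_b(u),
\]
whenever $\theta(D)>0$. A \emph{restricted base-$b$ CP-distribution} is an adapted, $M_b^\square$-invariant distribution on $\M^\square\times B_1$.

Such a distribution is the marginal of a stationary process $(\theta_n,u_n)_{n\in\mathbb Z}$, unique in law, with $M_b^\square(\theta_n,u_n)=(\theta_{n+1},u_{n+1})$. Its \emph{extended version} $Q$ is the law of $(\theta,u_0)$, where $\theta$ is the increasing limit
\begin{equation}\label{eq:ext}
\theta=\lim_{n\to\infty}T^*_{D_n}\theta_{-n},\qquad D_n=\D_{b^n}(u_{-n}).
\end{equation}
By stationarity, $Q$ is $M_b^*$-invariant. Its \emph{discrete centering} $\cnt_0Q$ is its image under $\cnt_0(\theta,u)=T_u^*\theta$, and its \emph{continuous centering} is
\[
\cnt Q=\frac1{\log b}\int_0^{\log b}S_t^*\cnt_0Q\,dt .
\]
The latter is $S^*$-invariant, because $\cnt_0\circ M_b^*=S^*_{\log b}\circ\cnt_0$.

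Hochman proves Theorem \ref{thm:main} in a sharper form \cite[Theorem 5.1]{H}, which says that the accumulation points are centerings of CP-distributions with Lebesgue intensity. We obtain this too, with a formula for the CP-distribution.

\begin{thm}\label{thm:CP}
Let $\mu\in\M$. At $\mu$-a.e.\ $x$, each accumulation point of $\langle\mu\rangle^\square_{x,T}$ has the form $P^\square$, where $P$ is an FD such that, for every $b\ge2$, the random shift $\wh P$ is an extended base-$b$ CP-distribution with
\[
\cnt\wh P=P,\qquad\int\theta^\square\,d\wh P(\theta,u)=\lambda^\square .
\]
\end{thm}

The equivalence of the two models, and the ergodic decomposition of FDs, follow from the same estimate.

\begin{thm}\label{thm:equiv}
For an $S^*$-invariant distribution $P$ on $\X$ and an integer $b\ge2$, the following are equivalent:
\begin{enumerate}
\item $P$ is an FD.
\item $\wh P$ is adapted.
\item $P=\cnt Q$ for some extended base-$b$ CP-distribution $Q$.
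\end{enumerate}
When they hold one can take $Q=\wh P$, and then $\int\theta^\square\,dQ=\lambda^\square$.
\end{thm}

\begin{cor}\label{cor:erg}
Let $P$ be an FD. Almost every $S^*$-ergodic component of $P$ is an FD. Almost every $S^*_{\log b}$-ergodic component is the discrete centering of an extended base-$b$ CP-distribution.
\end{cor}

See Section \ref{sec:equiv}. Apart from condition (2) and the formula for $Q$, these statements are Theorems 1.3, 1.14, 1.15 and Proposition 1.16 of \cite{H}.

\subsection{Relation to earlier work}

The proof in \cite{H}, which is outlined also in \cite[Section 2]{K}, has the following steps. The measure is translated at random, and a limit $Q$ of its $b$-adic sceneries is formed. A martingale argument shows that $Q$ is adapted (Proposition 5.4 there). Two approximation arguments show that $Q$ is invariant under the discontinuous map $M_b^\square$, and that its centering is the given accumulation point (Proposition 5.5). Finally, measures on all of $\R^d$ are rebuilt by a natural extension (Section 3.2), and the centering is shown to be quasi-Palm (Theorem 3.10).

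We keep three of Hochman's ideas: translating at random, testing adaptedness by expressions of the form $f(\theta)(\delta_u-\theta)$, and using the finiteness of local dimension to prevent degeneration. The main change is to average over the translation \emph{inside the test function}. The test function then becomes a continuous function of the centered scenery, so no second limiting object is needed. It also becomes Lipschitz in the base point, which makes different scales almost orthogonal. In addition, we take limits of unrestricted measures, as in \cite{MP}. We do so in a topology for which the flow is continuous, so invariance is immediate and there is nothing to extend.

Adaptedness of $\wh P$ is a version, for a single window and for measures up to scalar multiples, of the \emph{mass-stationarity} by which Last and Thorisson characterized Palm measures \cite[Section 6]{LT}. Deriving almost orthogonality from smoothness at one scale and cancellation at another is standard in harmonic analysis, see \cite[Chapter VII]{S}. The passage from a variance bound to a strong law along the squares is also classical, see \cite{L}. Both arguments are given in full below.

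\section{Preliminaries}\label{sec:prelim}

\subsection{Weak convergence}\label{sub:weak}

The space $\M$ is separable and metrizable. A family of measures which is uniformly bounded on each ball is relatively compact, and $\theta\mapsto\theta(K)$ is upper semi-continuous for compact $K$. The maps $\theta\mapsto\theta^*$ and $\theta\mapsto\theta^\square$ are continuous at every $\theta$ with $\theta(B_1)>0$ and $\theta(\partial B_1)=0$. Besides these facts, the proof of Theorem \ref{thm:main} uses three textbook results.

\begin{itemize}
\item \emph{Prokhorov's theorem} \cite[Theorem 5.1]{B}. A tight sequence of probability measures on a metric space has a weakly convergent subsequence.
\item \emph{The mapping theorem} \cite[Theorem 2.7]{B}. If $P_k\to P$ weakly and $f$ is a Borel map between metric spaces which is continuous at $P$-a.e.\ point, then $fP_k\to fP$.
\item \emph{Uniqueness for Laplace functionals} \cite[Theorem 3.1]{Ka}. A finite Borel measure on $\M$ is determined by the integrals of the functions $\theta\mapsto\exp(-\int h\,d\theta)$, for $0\le h\in C_c(\R^d)$.
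\end{itemize}

\subsection{A topology in which the flow is continuous}\label{sub:top}

Fix a continuous $\psi$ with $1_{B_{1/e}}\le\psi\le1_{B_1}$. The map $\nu\mapsto\nu/\int\psi\,d\nu$ is a Borel bijection from $\X$ to
\[
\Big\{\eta\in\M\,:\,\int\psi\,d\eta=1,\ 0\in\supp\eta\Big\},
\]
with Borel inverse $\eta\mapsto\eta^*$. From now on $\X$ has the topology which makes this map a homeomorphism. It is separable and metrizable, and has the usual Borel sets. In it, $\nu_k\to\nu$ if and only if $c_k\nu_k\to\nu$ in $\M$ for some constants $c_k>0$. Hence the flow $S^*$ is continuous on $\X$, and $\nu\mapsto\nu^\square$ is continuous wherever $\nu(\partial B_1)=0$.

\begin{lem}\label{lem:compact}
For any constants $C_n\in(0,\infty)$, the set
\[
\{\nu\in\X\,:\,\nu(B_{e^n})\le C_n\,\nu(B_{e^{-n}})\text{ for all integers }n\ge1\}
\]
is relatively compact in $\X$.
\end{lem}

\begin{proof}
For $\nu$ in this set, $\eta=\nu/\int\psi\,d\nu$ satisfies $\eta(B_{e^{-n}})\le1\le\eta(B_{e^n})$. Therefore $\eta(B_{e^n})\le C_n$ and $\eta(B_{e^{-n}})\ge1/C_n$. The upper bounds give relative compactness in $\M$. The lower bounds pass to limits, so every limit has $0$ in its support.
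\end{proof}

\section{Limits of scenery distributions}\label{sec:main}

We first show that every accumulation point is the restriction of an invariant distribution $P$ on $\X$. Next we reduce the quasi-Palm property of $P$ to the vanishing of $\int G\,dP$ for countably many bounded continuous functions $G$. Finally we show that each such $G$ has average zero along almost every scenery.

\subsection{Scale invariance}

\begin{prop}\label{prop:tight}
Let $\mu\in\M$. For $\mu$-a.e.\ $x$, every sequence of times tending to infinity has a subsequence $T_k$ such that $\langle\mu\rangle^*_{x,T_k}$ converges weakly on $\X$ to an $S^*$-invariant distribution $P$, and $\langle\mu\rangle^\square_{x,T_k}\to P^\square$.
\end{prop}

\begin{proof}
For $x\in\supp\mu$, the function $L(t)=-\log\mu(B_{e^{-t}}(x))$ is finite and non-decreasing on $\R$. For $\mu$-a.e.\ $x$ it is $O(t)$ as $t\to\infty$. Indeed, cover a fixed ball by $O(e^{dn})$ cubes of side $e^{-n}$. The cubes of mass less than $e^{-(d+1)n}$ have total mass $O(e^{-n})$. By Borel--Cantelli, $\mu$-a.e.\ point of the ball satisfies $L(n)\le(d+1)n$ for all large $n$.

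Fix such an $x$. For $n\geq1$ and $T\ge1$,
\[
\int\log\frac{\nu(B_{e^n})}{\nu(B_{e^{-n}})}\,d\langle\mu\rangle^*_{x,T}(\nu)
=\frac1T\int_0^T\big(L(t+n)-L(t-n)\big)\,dt
\le\frac{2n}{T}\big(L(T+n)-L(-n)\big).
\]
The right side is bounded by some $K_n>0$ independent of $T$, and the integrand is non-negative. Given $\varepsilon>0$, Markov's inequality shows that the set in Lemma \ref{lem:compact}, with $\log C_n=2^nK_n/\varepsilon$, has $\langle\mu\rangle^*_{x,T}$-measure at least $1-\varepsilon$. So the family $(\langle\mu\rangle^*_{x,T})_{T\ge1}$ is tight, and Prokhorov's theorem gives a subsequence converging to a distribution $P$ on $\X$.

If $f$ is bounded and continuous on $\X$ then so is $f\circ S_s^*$, and their integrals against $\langle\mu\rangle^*_{x,T}$ differ by at most $2|s|\,\|f\|_\infty/T$. Thus $P$ is $S^*$-invariant. A Radon measure charges only countably many of the sets $\partial B_r$, so by invariance and Fubini,
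\[
P\{\nu:\nu(\partial B_1)>0\}=\int_0^1P\{\nu:\nu(\partial B_{e^{-t}})>0\}\,dt=0 .
\]
The mapping theorem now gives $\langle\mu\rangle^\square_{x,T_k}\to P^\square$.
\end{proof}

\subsection{A criterion for the quasi-Palm property}

\begin{lem}\label{lem:qp}
If $P$ is an $S^*$-invariant distribution on $\X$ and $\wh P$ is adapted, then $P$ is an FD.
\end{lem}

\begin{proof}
For a Borel set $\A\subseteq\X$ let $\A_\nu=\{y\in\supp\nu:T_y^*\nu\in\A\}$, so that $P_U(\A)=\int\nu(\A_\nu\cap U)\,dP(\nu)$. Under $\wh P$ the measure $T_u^*\theta$ has law $P$. Using adaptedness, and then writing $\theta=T_z^*\nu$ with $z=-u$, we get
\[
P(\A)=\int\!\!\int1_\A(T_v^*\theta)\,d\theta^\square(v)\,d\wh P(\theta,u)
=\int\!\!\int\frac{\nu(\A_\nu\cap B_1(z))}{\nu(B_1(z))}\,d\lambda^\square(z)\,dP(\nu).
\]
The denominator is a.e.\ positive and finite, so deleting it does not affect whether the integral vanishes. After deleting it, Fubini turns the integral into $\int\!\int_{\A_\nu}\lambda^\square(B_1(y))\,d\nu(y)\,dP(\nu)$. Since $\lambda^\square(B_1(y))>0$ exactly when $y\in V=(-2,2)^d$, this proves the case $t=0$ of
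\begin{equation}\label{eq:null}
P(\A)=0\quad\Longleftrightarrow\quad\nu(\A_\nu\cap e^{-t}V)=0\ \text{ for $P$-a.e.\ }\nu .
\end{equation}
For general $t$, apply this case to $S_t^*\A$, and use the invariance of $P$ and the identity $(S_t^*\A)_{S_t^*\nu}=e^t\A_\nu$. Every bounded open neighborhood $U$ of $0$ lies between two dilates of $V$. So \eqref{eq:null} shows that $P(\A)=0$ if and only if $P_U(\A)=0$.
\end{proof}

Fix a countable family $\mathcal H$ of non-negative, compactly supported Lipschitz functions on $\R^d$, such that each $0\le h\in C_c(\R^d)$ is a uniform limit of members of $\mathcal H$ supported in a common ball. For $h,\varphi\in\mathcal H$ define
\begin{align*}
F(\theta,u)&=e^{-\int h\,d\theta}\Big(\varphi(u)-\int\varphi\,d\theta^\square\Big),&&(\theta,u)\in\M^*\times B_1,\\
G(\nu)&=\int F(T_{-u}^*\nu,u)\,d\lambda^\square(u),&&\nu\in\X.
\end{align*}
We call these countably many functions $G$ the \emph{test functions}.

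\begin{lem}\label{lem:test}
The test functions are bounded and continuous on $\X$. If $P$ is a distribution on $\X$ and $\int G\,dP=0$ for all of them, then $\wh P$ is adapted.
\end{lem}

\begin{proof}
We have $|F|,|G|\le\|\varphi\|_\infty$. Let $\nu_k\to\nu$ in $\X$. For $\lambda^\square$-a.e.\ $u$, the measure $T_{-u}\nu$ gives positive mass to $B_1$ and, by Fubini, no mass to $\partial B_1$. For these $u$ we have $F(T^*_{-u}\nu_k,u)\to F(T^*_{-u}\nu,u)$. By bounded convergence, $G(\nu_k)\to G(\nu)$.

The hypothesis on $P$ says that $\int F\,d\wh P=0$ for all $h,\varphi\in\mathcal H$. By bounded convergence this extends to all $0\le h,\varphi\in C_c(\R^d)$. For fixed $\varphi$, the finite measures
\[
\A\mapsto\int1_\A(\theta)\,\varphi(u)\,d\wh P(\theta,u),
\qquad
\A\mapsto\int1_\A(\theta)\Big(\int\varphi\,d\theta^\square\Big)d\wh P(\theta,u)
\]
on $\M$ therefore have the same Laplace functional, and so are equal. That is, $\mathbb E(\varphi(u)\,|\,\theta)=\int\varphi\,d\theta^\square$ for every such $\varphi$, which is adaptedness.
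\end{proof}

\subsection{Almost orthogonality of scales}

Let $\B$ be the set of $\nu\in\X$ such that
\[
\lim_{T\to\infty}\frac1T\int_0^TG(S_t^*\nu)\,dt=0\qquad\text{for every test function }G.
\]
It is Borel and $S^*$-invariant. The next proposition is the main step.

\begin{prop}\label{prop:orth}
If $\mu\in\M$, then $T_x^*\mu\in\B$ for $\mu$-a.e.\ $x$.
\end{prop}

\begin{proof}
It suffices to treat one test function $G$. Since $G(\nu)$ depends only on the restriction of $\nu$ to a fixed ball, $G(\mu^*_{x,t})$ depends, for large $t$, only on $\mu$ near $x$. By restricting to large open balls we may therefore assume that $\mu$ is finite, and then that it is a probability measure.

Let $m=\|\varphi\|_\infty$ and let $\ell$ be the Lipschitz constant of $\varphi$. Then $|F|\le m$, the function $F(\theta,\cdot)$ is $\ell$-Lipschitz, and $\int F(\theta,u)\,d\theta^\square(u)=0$. For $t\ge0$, $r=e^{-t}$ and all $x,z\in\R^d$, put
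\[
a_t(z,x)=1_{B_r(z)}(x)\,F\Big(\mu^*_{z,t},\frac{x-z}{r}\Big),
\qquad
g_t(x)=\frac1{(2r)^d}\int a_t(z,x)\,dz,
\]
with $a_t(z,\cdot)=0$ if $\mu(B_r(z))=0$. If $z=x-ru$ then $T_{-u}\mu_{x,t}=\mu_{z,t}$, so this change of variables gives
\[
g_t(x)=G(\mu^*_{x,t})\qquad\text{for }x\in\supp\mu .
\]

We use two properties of these functions. The first is cancellation. Since $x\mapsto(x-z)/r$ maps $\mu|_{B_r(z)}$ to a multiple of $\mu^\square_{z,t}$,
\begin{equation}\label{eq:cancel}
\int a_t(z,x)\,d\mu(x)=0\qquad\text{for every }z .
\end{equation}
The second is smoothness:
\begin{equation}\label{eq:lip}
|g_t(x)-g_t(x')|\le(\ell+dm)\,e^t\,\|x-x'\|\qquad\text{for all }x,x'\in\R^d.
\end{equation}
To see this let $\delta=\|x-x'\|$ and consider $|a_t(z,x)-a_t(z,x')|$ as a function of $z$. It is at most $\ell\delta/r$ on $B_r(x)\cap B_r(x')$, which has volume at most $(2r)^d$. It is at most $m$ on the symmetric difference of these cubes, which has volume at most $2d\delta(2r)^{d-1}$. Elsewhere it is zero. Integrating in $z$ gives \eqref{eq:lip}.

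Now let $0\le s\le t$ and $r=e^{-t}$. By Fubini and \eqref{eq:cancel},
\[
\int g_sg_t\,d\mu=\frac1{(2r)^d}\int\!\!\int\big(g_s(x)-g_s(z)\big)\,a_t(z,x)\,d\mu(x)\,dz .
\]
By \eqref{eq:lip} the integrand is at most $Ce^{s-t}\,1_{B_r(z)}(x)$ in absolute value, where $C=m(\ell+dm)$. Since $\int\mu(B_r(z))\,dz=(2r)^d$, we conclude that
\begin{equation}\label{eq:cov}
\Big|\int g_sg_t\,d\mu\Big|\le Ce^{-|t-s|}\qquad\text{for all }s,t\ge0 .
\end{equation}

Let $A_T=\frac1T\int_0^Tg_t\,dt$. Integrating \eqref{eq:cov} over $[0,T]^2$ gives $\int A_T^2\,d\mu\le2C/T$. Hence $\sum_nA_{n^2}^2$ is $\mu$-integrable, and $A_{n^2}\to0$ $\mu$-a.e. For $n^2\le T<(n+1)^2$ we have $|A_T|\le|A_{n^2}|+m(2n+1)/n^2$. Thus $A_T\to0$ $\mu$-a.e., as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Let $x$ satisfy the conclusions of Propositions \ref{prop:tight} and \ref{prop:orth}, as $\mu$-a.e.\ point does. By the first, any accumulation point of $\langle\mu\rangle^\square_{x,T}$ equals $P^\square$, where $P=\lim_k\langle\mu\rangle^*_{x,T_k}$ is an $S^*$-invariant distribution on $\X$ and $T_k\to\infty$. By the second, and because test functions are bounded and continuous,
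\[
\int G\,dP=\lim_{k\to\infty}\frac1{T_k}\int_0^{T_k}G(\mu^*_{x,t})\,dt=0
\]
for every test function $G$. So $\wh P$ is adapted by Lemma \ref{lem:test}, and $P$ is an FD by Lemma \ref{lem:qp}.\qed

\section{Equivalence of the models}\label{sec:equiv}

\subsection{The random shift as a CP-distribution}

\begin{lem}\label{lem:CP}
Let $P$ be an $S^*_{\log b}$-invariant distribution on $\X$ such that $\wh P$ is adapted. Then $\wh P$ is an extended base-$b$ CP-distribution, $\cnt_0\wh P=P$, and $\int\theta^\square\,d\wh P=\lambda^\square$.
\end{lem}

\begin{proof}
The identity $\cnt_0\wh P=P$ holds by definition. By adaptedness, $\int\theta^\square\,d\wh P$ is the law of $u$, which is $\lambda^\square$.

The map $\sigma u=T_{\D_b(u)}u$ is the shift on base-$b$ digits, and preserves $\lambda^\square$. We have
\[
T_{\D_b(u)}T_{-u}(y)=by+\sigma u=T_{-\sigma u}S_{\log b}(y).
\]
So if $u$ is interior to its cell, which holds a.s., then
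\[
M_b^*(T^*_{-u}\nu,u)=(T^*_{-\sigma u}S^*_{\log b}\nu,\ \sigma u).
\]
Using a two-sided sequence of independent uniform digits, choose a stationary process $(u_n)_{n\in\mathbb Z}$ with marginal $\lambda^\square$ and $u_{n+1}=\sigma u_n$. Take $\nu\sim P$ independent of it, and put $\eta_n=T^*_{-u_n}S^*_{n\log b}\nu$. Then $(\eta_n,u_n)$ is a stationary $M_b^*$-orbit with marginal $\wh P$. Consequently $(\eta_n^\square,u_n)$ is a stationary $M_b^\square$-orbit. Its marginal is adapted, and so is a restricted CP-distribution.

It remains to check that the extended version of this marginal is $\wh P$. In \eqref{eq:ext} we have
\[
T^*_{D_n}(\eta_{-n}^\square)=\eta_0|_{E_n},\qquad E_n=T_{D_n}B_1=u_0+b^n(B_1-u_{-n}).
\]
The cubes $E_n$ increase. For fixed $R$, the cube $E_n$ contains $B_R(u_0)$ when $\|u_{-n}\|\le1-Rb^{-n}$, and the probability of this tends to $1$. So a.s.\ $\bigcup_nE_n=\R^d$, and the limit in \eqref{eq:ext} is $\eta_0$.
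\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP}]
Apply the lemma to the distribution $P$ of Section \ref{sub:proof}. Since $\cnt_0\wh P=P$ is $S^*$-invariant, $\cnt\wh P=P$ as well.
\end{proof}

After Definition 1.12 of \cite{H} it is asked whether one distribution can be a CP-distribution in several bases without being supported on Lebesgue measure or on atomic measures. Theorem \ref{thm:CP} gives such examples, since $\wh P$ does not depend on $b$. For instance, let $\mu$ be the natural measure on the middle-thirds Cantor set. The limit measures inherit its Ahlfors regularity with exponent $\log2/\log3$, so they are singular and non-atomic. This has no bearing on the $\times2,\times3$ problem, because the point $u$ is uniformly distributed.

\subsection{Characterization of FDs and ergodic decomposition}

If $P$ is $S^*$-invariant and $P(\B)=1$, then for each test function, by invariance and bounded convergence,
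\[
\int G\,dP=\lim_{T\to\infty}\int\frac1T\int_0^TG(S_t^*\nu)\,dt\,dP(\nu)=0 .
\]
Hence, by Lemma \ref{lem:test}, for $S^*$-invariant $P$,
\begin{equation}\label{eq:B}
P(\B)=1\quad\Longrightarrow\quad\wh P\text{ is adapted.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Lemmas \ref{lem:qp} and \ref{lem:CP}, condition (2) implies (1), (3) and the last assertion. By \eqref{eq:B}, it remains to deduce $P(\B)=1$ from each of (1) and (3).

Proposition \ref{prop:orth} gives $P_U(\X\setminus\B)=0$. So if $P$ is quasi-Palm then $P(\B)=1$.

Suppose that $P=\cnt Q$, and use the notation of \eqref{eq:ext}. The $\sigma$-algebras $\mathcal F_n$ generated by $(\theta_{-n},D_n)$ increase, and $\theta$ is measurable with respect to their join $\mathcal F_\infty$. By adaptedness at time $-n$, the law of $u_0$ given $\mathcal F_n$ is $\theta_0$ conditioned on $T_{D_n}D_n$. Each of these sets is $B_1$ with some (possibly none) of its faces removed. They decrease with $n$, and so are eventually constant. By martingale convergence, the law of $u_0$ given $\mathcal F_\infty$ is absolutely continuous with respect to $\theta_0=\theta|_{B_1}$. Proposition \ref{prop:orth}, applied to $\theta$, now gives $T^*_{u_0}\theta\in\B$ almost surely. Thus $\cnt_0Q(\B)=1$, and since $\B$ is invariant, $P(\B)=1$.
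\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:erg}]
We have just seen that $P(\B)=1$, so almost every $S^*$-ergodic component gives $\B$ full measure. Such a component is an FD, by \eqref{eq:B} and Lemma \ref{lem:qp}.

For the second statement, define $\B'$ like $\B$, but with the averages $\frac1N\sum_{n=1}^NG(S^*_{n\log b}\nu)$. Summing \eqref{eq:cov} over multiples of $\log b$, instead of integrating it, proves Proposition \ref{prop:orth} for $\B'$. The quasi-Palm property gives $P(\B')=1$, so $P'(\B')=1$ for almost every $S^*_{\log b}$-ergodic component $P'$. As in \eqref{eq:B}, $\wh{P'}$ is then adapted, and Lemma \ref{lem:CP} applies to $P'$.
\end{proof}

\end{document}
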